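\documentclass[12pt,leqno,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Polynomial images and tameness at infinity]{Polynomial images of Euclidean spaces, \\ and tameness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
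Gamboa asked in 1990 which semialgebraic sets $S\subset\bR^m$ are images of polynomial maps $\bR^n\to\bR^m$. We answer this for the sets with non-empty interior which are tame at infinity, a generic condition on a Milnor set: $S$ is such an image if and only if $S$ and its set of points at infinity are both non-empty and connected by analytic paths. We also answer it for all convex sets.
\end{abstract}

\maketitle

\section{Introduction}

A set $S\subset\bR^m$ is a \emph{polynomial image} if $S=F(\bR^n)$ for some $n$ and some polynomial map $F$. Let us view $\bR^m$ as the complement of the hyperplane $H_\infty=\{x_0=0\}$ in the real projective space $\bP^m$, and let $S_\infty$ be the intersection of $H_\infty$ with the closure of $S$. A polynomial image with more than one point is semialgebraic and obeys two constraints:

\medskip

(A). $S$ is \emph{connected by analytic paths}: any two of its points are the ends of a real analytic path $[0,1]\to S$.

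(B). $S_\infty$ is non-empty and connected.

\medskip

One sees (A) by mapping segments, whereas (B) is a theorem of Fernando and Ueno \cite{FU1}. These conditions are not sufficient. The half-strip $[0,\infty)\times[0,1]$ satisfies both, and it is not a polynomial image since a bounded polynomial is constant. On the other hand, it may be hard to realise even a simple set: the open quadrant was an open case until \cite{FG1}.

In 1990 Gamboa \cite{Ga} posed the general problem: \emph{which semialgebraic sets are polynomial images?}

The answer is known for sets of dimension one \cite{Fe1}, and for convex polyhedra, their interiors and their complements \cite{FGU, FU2}. In particular, an $m$-dimensional convex polyhedron is a polynomial image exactly when its recession cone has dimension $m$. Two more flexible versions of the problem have also been studied. For Nash maps, condition (A) alone characterises the images \cite{Fe2}. For polynomial maps on a closed ball, it characterises the images among the finite unions of $m$-dimensional convex polytopes \cite{FU3}. We refer to \cite{CF, Fe3} for recent accounts. The difficulty of the original problem is that a polynomial map has to be controlled on the whole of $\bR^n$, where Weierstrass approximation is not available.

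A related notion appears in the work of Joi\c{t}a and Tib\u{a}r \cite{JT} on images of analytic map germs. They call a germ \emph{tame} if its Milnor set, where the fibres fail to be transversal to the spheres, does not accumulate on the central fibre outside the origin. They prove that the image of a tame germ does not depend on the radius, by observing that the points of a fibre nearest to the origin lie in the Milnor set. We impose a condition of this kind at infinity, on a resolution of the boundary of $S$ (Definition \ref{d:tame}). It holds for the sets defined by generic polynomials, for all semialgebraic cones, and for any semialgebraic subset of $\bP^m$ in a generic affine chart. Our main result, Theorem \ref{t:main}, reads:

\medskip

\emph{A semialgebraic set $S\subset\bR^m$ which has non-empty interior and is tame at infinity is a polynomial image if and only if $S$ and $S_\infty$ are both non-empty and connected by analytic paths. It is then a polynomial image of $\bR^{m+1}$.}

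\medskip

The set $S$ need not be open or closed, and its boundary may have any degree and any singularities. The condition on $S_\infty$ is strictly stronger than (B), and $m+1$ cannot be lowered (Examples \ref{ex:obstruction} and \ref{ex:sharp}). Without assuming tameness, Theorem \ref{t:convex} extends the answer for convex polyhedra to all convex semialgebraic sets. We do not solve Gamboa's problem for arbitrary sets: it remains open in general for sets which have empty interior or are not tame.

In the first part (Sections \ref{s:image} and \ref{s:source}) we construct a polynomial map with prescribed image out of a family of polynomial curves, and we use the nearest point argument of \cite{JT} to lower the dimension of its source. In the second part (Sections \ref{s:escape} and \ref{s:tame}) we produce the curves. Tameness allows one to go from any point of $S$ to infinity along a curve of bounded degree, and the main step, Proposition \ref{p:cross}, brings all these curves to the same final direction.

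\section{Polynomial maps with prescribed image}\label{s:image}

We use the basic facts of semialgebraic geometry from \cite{BCR}, and the \L ojasiewicz inequality in the following form \cite[Theorem 2.6.6]{BCR}: if $f,g$ are continuous semialgebraic functions on a closed semialgebraic set and $f^{-1}(0)\subset g^{-1}(0)$, then $g^\ell=uf$ for some integer $\ell\ge1$ and some continuous function $u$.

Let $\Omega\subset\bR^m$ be an open semialgebraic set. For $(z,\lambda)\in\bR^m\times\bR$, let $\Delta(z,\lambda)$ be the distance from $(z,\lambda)$ to the cone
\[ \{(ay,a)\mid y\in\bR^m\m\Omega,\ a>0\}\cup\{0\}. \]
The function $\Delta$ is semialgebraic, $1$-Lipschitz and positively homogeneous. For $\lambda>0$ one has $\Delta(z,\lambda)>0$ if and only if $z/\lambda\in\Omega$. We set
\[ \mu(y):=\Delta(y,1),\qquad \nu(y):=\Delta(y,0),\qquad C=C(\Omega):=\{\nu>0\}. \]
Then $\Omega=\{\mu>0\}$, and since $|\mu-\nu|\le1$ we have:
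\begin{equation}\label{eq:nu}
\nu(y)>1\ \Longrightarrow\ y\in\Omega .
\end{equation}
A vector $e\ne0$ belongs to the open cone $C$ if and only if $\Omega$ contains some \emph{truncated cone} $\{ae'\mid a>1/\e,\ |e'-e|<\e\}$ around $e$.

\begin{proposition}\label{p:image}
Let $A\subset\bR^m$ be semialgebraic, and let $G:\bR^n\times\bR\to\bR^m$ be a polynomial map such that:
\begin{enumerate}
\item[(i)] for every bounded set $B\subset\bR^n$ there is $t_0$ with $G(B\times[t_0,\infty))\subset\Omega$;
\item[(ii)] every point of $A$ is equal to $G(a,0)$ for some $a$ such that $G(a,t)\in\Omega$ for all $t>0$.
\end{enumerate}
Then there is a polynomial map $F:\bR^N\to\bR^m$ with $A\subset F(\bR^N)\subset A\cup\Omega$.
\end{proposition}

\begin{proof}
The parameters occurring in (ii) form the semialgebraic set
\[ \Gamma:=\{a\in\bR^n\mid G(a,0)\in A,\ G(a,t)\in\Omega \text{ for all } t>0\}, \]
which need not admit any polynomial parametrisation. We use the following substitute.

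\begin{lemma}\label{l:retract}
There exist a polynomial $\delta\ge0$ on some $\bR^N$, with zero set $V$, and a polynomial map $\varphi:\bR^N\to\bR^n$ with $\varphi(V)=\Gamma$, having the following property. For every $\ell\ge1$ there is a polynomial map $\psi:\bR^N\to\bR^N$, equal to the identity on $V$, such that $\dist(\psi(x),V)=O(\delta(x)^\ell)$ near each point of $V$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is a finite union of sets $\{f=0,\ g_1>0,\dots,g_k>0\}$. By the usual elimination of inequalities, each of them is the projection of the set of real points of the affine scheme $\{f=0,\ g_1w_1^2=\dots=g_kw_k^2=1\}$. By generic smoothness and Noetherian induction, each such scheme is partitioned into finitely many smooth affine locally closed subschemes. The disjoint union of all of these is the spectrum of a smooth $\bR$-algebra $\bR[x_1,\dots,x_N]/I$. Let $h_1,\dots,h_p$ generate $I$, let $\delta:=\sum h_i^2$, and let $\varphi$ extend the projections.

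By the infinitesimal lifting property of smooth algebras \cite[\S17]{EGA}, the quotient map $\bR[x]/I^{2\ell}\to\bR[x]/I$ has a section which is a morphism of $\bR$-algebras. Representatives of the images of $x_1,\dots,x_N$ define a polynomial map $\psi$, congruent to the identity modulo $I$, such that $h_i\circ\psi\in I^{2\ell}$ for all $i$. Thus $h_i\circ\psi=O(\delta^\ell)$ locally. By the Jacobian criterion, $\dist(\cdot,V)=O(\max_i|h_i|)$ near each point of $V$, and the estimate follows.
\end{proof}

The function $\mu(G(\varphi(z),t))$ on $V\times[0,\infty)$ is positive for $t>0$. By the \L ojasiewicz inequality there is a single exponent $\ell$ such that, on each compact subset, this function is $\ge ct^\ell$ for some $c>0$. We take the map $\psi$ given by Lemma \ref{l:retract} for this $\ell$, and we set $a(x):=\varphi(\psi(x))$ and
\[ \tau(x):=\inf\{s\ge0\mid G(a(x),t)\in\Omega \text{ for all } t>s\}. \]
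The function $\tau$ is semialgebraic, and locally bounded by (i).

Let $x$ vary in a small neighbourhood of a point of $V$, on which $\tau<t_0$. Comparing $\psi(x)$ with a nearest point of $V$, we get
\[ \mu(G(a(x),t))\ge ct^\ell-c'\delta(x)^\ell\qquad\text{for } 0\le t\le t_0, \]
hence $\tau=O(\delta)$ on this neighbourhood. The semialgebraic function $\tau/\delta$ is therefore bounded on the bounded subsets of $\bR^N\m V$. Its supremum over $\{|x|\le R\}$ is a semialgebraic function of $R$, so $\tau/\delta<Q$ for some polynomial $Q$. We define
\[ F(x):=G\big(a(x),\,\delta(x)Q(x)\big). \]
Then $F(V)=G(\Gamma\times\{0\})=A$ and $F(\bR^N\m V)\subset\Omega$.
\end{proof}

This already settles the convex case.

\begin{theorem}\label{t:convex}
A non-empty convex semialgebraic set $S\subset\bR^m$ is a polynomial image if and only if every linear function which is bounded on $S$ is constant on $S$.
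\end{theorem}

\begin{proof}
The condition is clearly necessary. For the converse we replace $\bR^m$ by the affine hull of $S$, so we may assume that $m\ge1$ and that the interior $\Omega$ of $S$ contains $0$.

We claim that $\Omega$ contains arbitrarily large balls. Suppose that their radii are at most $r$. The John ellipsoid of the convex body $\overline S\cap\{|y|\le j\}$ then has a semi-axis of length $\le r$, so this body has width $\le 2mr$ in some unit direction $u_j$. Any limit point of $(u_j)$ defines a non-constant linear function bounded on $S$, which is a contradiction.

Let us choose, semialgebraically in $s>0$, the centre $c(s)$ of a ball of radius $s$ contained in $\Omega$. The Puiseux expansion at infinity gives an integer $q\ge2$ and a polynomial curve $b$, with $b(0)=0$, such that $c(T^q)=b(T)+O(1)$. Hence there is $T_0>0$ such that $b(T)+v\in\Omega$ whenever $T\ge T_0$ and $|v|<T$. We consider the polynomial map
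\[ G(y,a,t):=y+t\,\frac{b(T)}{T},\qquad T:=a^2+t, \]
with parameters $(y,a)\in\bR^m\times\bR$. For $t>0$ we have $\theta:=t/T\in(0,1]$, and
\[ G=(1-\theta)\cdot0+\theta\big(b(T)+y/\theta\big)=(1-\theta)y+\theta\big(b(T)+y\big). \]
By the first expression, $G\in\Omega$ as soon as $t>\max(|y|,T_0)$. By the second, $G\in\Omega$ for all $t>0$ if $y\in S$ and $a^2\ge\max(|y|,T_0)$. Thus Proposition \ref{p:image} applies to $A=S$.
\end{proof}

\section{Milnor set and the dimension of the source}\label{s:source}

The source of the map in Proposition \ref{p:image} has large dimension, but this can always be remedied.

\begin{proposition}\label{p:source}
A polynomial image of dimension $d$ is a polynomial image of $\bR^{d+1}$.
\end{proposition}

\begin{proof}
Let $S=F(\bR^N)$. We partition $\bR^N$ into finitely many Nash manifolds $W$ such that $F_{|W}$ has constant rank $r_W\le d$. The Milnor set of $F$ with centre $c\in\bR^N$ is
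\[ M_c(F):=\bigcup_W\{x\in W\mid x-c\perp\ker d_x(F_{|W})\}. \]
As in \cite[\S4]{JT}, a point of a fibre of $F$ which is nearest to $c$ belongs to $M_c(F)$. Therefore $F(M_c(F))=S$. The pairs $(x,c)$ with $x\in W\cap M_c(F)$ form an affine bundle over $W$ of total dimension $N+r_W$, hence $\dim M_c(F)\le d$ for general $c$. It remains to apply the next lemma to the Zariski closure of $M_c(F)$, and to compose the resulting map with $F$.
\end{proof}

\begin{lemma}\label{l:cover}
Every algebraic set $Z\subset\bR^N$ of dimension $\le d$ is contained in the image of a polynomial map $g:\bR^{d+1}\to\bR^N$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being Lagrange interpolation. Let $n:=d+1\ge2$. We may assume that $N\ge n$, and that the union $Z_0$ of the $d$-dimensional irreducible components of $Z$ is non-empty. A general real linear projection $\pi$ maps the complexification of $Z_0$ finitely and birationally onto a hypersurface $\{h=0\}\subset\bC^n$, with $h$ real and monic in $x_n$. So there are a real polynomial $q$ coprime to $h$ and a real polynomial map $a$ such that $a(\pi(z))=q(\pi(z))\,z$ on $Z_0$.

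The set $Y:=\{h=x_1q=0\}\subset\bC^n$ has codimension $\ge2$. We construct a map which omits it, by the method of shears, cf. \cite{Wi}. For each $i$, let $b_i\ne0$ be a real polynomial which vanishes on $Y$ and does not involve $x_i$. We choose $c_2,\dots,c_n\in\bR$ such that $b_1(c_2,\dots,c_n)\ne0$ and such that the polynomials $B_i:=b_i(x_1,\dots,x_{i-1},c_{i+1},\dots,c_n)$, $i\ge2$, are non-zero. We define $\phi(t)=(x_1,\dots,x_n)$ recursively by
\[ x_1=t_1,\qquad x_i=c_i+t_iB_i(x_1,\dots,x_{i-1}). \]
For $t\in\bC^n$, none of the points $x^{(i)}:=(x_1,\dots,x_i,c_{i+1},\dots,c_n)$ lies in $Y$. Indeed $b_1(x^{(1)})\ne0$, and for $i\ge2$ either $b_i(x^{(i)})\ne0$ or $x^{(i)}=x^{(i-1)}$. Thus $\phi(\bC^n)\cap Y=\emptyset$, and the Nullstellensatz gives real polynomials $u,v$ with
\[ u\cdot(h\circ\phi)+v\,t_1\cdot(q\circ\phi)=1 . \]

Moreover $\phi(\bR^n)$ contains every real point at which $B:=B_2\cdots B_n$ does not vanish. As $B$ does not involve $x_n$, it is coprime to $h$. Let $Z_1$ be the union of $Z_0\cap\{(qB)\circ\pi=0\}$ and of the components of $Z$ of dimension $<d$. Then $\dim Z_1<d$, so $Z_1\subset g_1(\bR^d)$ for some polynomial map $g_1$. We set
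\[ g(t):=v\,t_1\cdot a(\phi(t))+u\cdot h(\phi(t))\cdot g_1(t_2,\dots,t_n). \]
On $\{t_1=0\}$ we have $g=g_1$. If $z\in Z\m Z_1$, then $\pi(z)=\phi(t)$ for some real $t$, and $g(t)=a(\pi(z))/q(\pi(z))=z$.
\end{proof}

\section{Curves escaping to infinity}\label{s:escape}

In this section $\Omega\subset\bR^m$ is open and semialgebraic, and $\Delta,\mu,\nu,C$ are as in Section \ref{s:image}.

\begin{definition}\label{d:escape}
An \emph{escape curve} with direction $e\in C$ is a non-constant polynomial map $\gamma:\bR\to\bR^m$ such that $\gamma(t)\in\Omega$ for all $t>0$, and whose leading coefficient is a positive multiple of $e$. We say that a set $A\subset\bR^m$ \emph{escapes towards $e$} if there is an integer $D$ such that every point of $A$ is the origin $\gamma(0)$ of an escape curve with direction $e$ and of degree $\le D$.
\end{definition}

Only the degree is required to be uniform. Let us note that for each $D$ there is $\ell=\ell(D)$ such that, for every escape curve $\gamma$ of degree $\le D$ and every $t_0>0$, there is $c>0$ with
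\begin{equation}\label{eq:start}
\mu(\gamma(t))\ge ct^\ell\qquad\text{for } 0\le t\le t_0 .
\end{equation}
Indeed, the functions $\mu\circ\gamma$ form a semialgebraic family. They therefore satisfy non-trivial polynomial equations of bounded degree, which bounds their orders at $0$.

\begin{lemma}\label{l:turn}
Suppose that $A$ escapes towards $e$. Then:
\begin{enumerate}
\item[(a)] $A$ escapes towards every vector of the connected component of $C$ containing $e$;
\item[(b)] if $A$ is semialgebraic, there is a polynomial map $F$ with $A\subset F(\bR^N)\subset A\cup\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|e'-e|<\nu(e)$, let $L>\max(D,\ell(D))$, and let $\gamma$ be an escape curve with direction $e$ and degree $\le D$. Since $\nu\ge\kappa>0$ on the segment $[e,e']$, we have $\nu(ae+be')\ge\kappa a$ for all $a,b\ge0$. Consequently
\begin{equation}\label{eq:turn}
\nu(\gamma(t)+be')\to\infty\quad\text{as } t\to\infty,\ \text{uniformly in } b\ge0 .
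\end{equation}
By \eqref{eq:nu} there is $t_0$, independent of $\e>0$, such that $\gamma(t)+\e t^Le'\in\Omega$ for $t\ge t_0$. By \eqref{eq:start} the same holds for $0<t\le t_0$ if $\e$ is small. We obtain an escape curve of degree $L$, with direction $e'$ and the same origin. So the set of vectors towards which $A$ escapes is open and closed in $C$, which proves (a).

Taking $e'=e$ and rescaling $t$, we see that every point of $A$ is the origin of an escape curve of the form $G(a,t)=a_0+a_1t+\dots+a_{L-1}t^{L-1}+t^Le$, with $a\in\bR^{mL}$. For bounded $a$ we have $\nu(G(a,t))\ge\nu(e)t^L-O(t^{L-1})$, so Proposition \ref{p:image} yields (b).
\end{proof}

\subsection{Prolonging cusps}

We need a variant of the approximation with prescribed jets used in \cite{Fe2, FU3}, in which the curve is also controlled on an unbounded interval.

\begin{lemma}\label{l:prolong}
Let $a\le0<b$ and $e\in\bR^m\m\{0\}$. Let $f:[a,\infty)\to\bR^m$ be continuous, equal to a polynomial curve $h$ near $0$, and equal to $e$ on $[b,\infty)$. For any $k\ge1$ and $\e>0$ there is a polynomial curve $\gamma\equiv h \bmod t^k$, of arbitrarily large degree, whose leading coefficient is a positive multiple of $e$, and such that:
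\begin{enumerate}
\item[(i)] $|\gamma(t)-f(t)|\le\e|t|^k$ for $a\le t\le b$;
\item[(ii)] for each $t\ge b$ one has $\gamma(t)=r(e+v)$ with $r\ge1$ and $|v|\le\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying the Weierstrass theorem to $(f-h)/t^k$, we find a polynomial curve $\gamma_0\equiv h\bmod t^k$ with $|\gamma_0-f|\le\frac\e2\min(1,|t|^k)$ on $[a,b+2]$. Let
\[ \gamma:=\gamma_0+\theta e,\qquad \theta(t):=t^k\Big(\frac{t-a}{b+1-a}\Big)^L . \]
As $L\to\infty$, the quotient $\theta/t^k$ tends to $0$ uniformly on $[a,b]$, which gives (i). For (ii) we take $r=1+\theta$ and $v=(\gamma_0-e)/r$. Then $|v|\le\e$ on $[b,b+2]$, and $v\to0$ uniformly on $[b+2,\infty)$ as $L\to\infty$.
\end{proof}

\begin{lemma}\label{l:cusp}
Let $\cK$ be a compact semialgebraic set of pairs $(h,\lambda)$, where $h$ is a polynomial curve of degree $\le n$ and $\lambda\ge0$, such that $\Delta(h(t),\lambda)>0$ for $0<t\le1$. Let $(h_0,\lambda_0)\in\cK$, and suppose that one of the following holds:
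\begin{enumerate}
\item[(i)] $\lambda_0=0$ and $e=h_0(1)$;
\item[(ii)] $\lambda_0>0$, $\Omega$ is connected, and $e$ is any vector of $C$.
\end{enumerate}
Then the points $h(0)/\lambda$, for $(h,\lambda)\in\cK$ close enough to $(h_0,\lambda_0)$ and $\lambda>0$, form a set which escapes towards $e$.
\end{lemma}

\begin{proof}
By the \L ojasiewicz inequality, $\Delta(h(t),\lambda)\ge ct^k$ on $\cK\times[0,1]$. In case (ii) we rescale $e$ so that $\nu(e)>\lambda_0$; in case (i) this inequality already holds. There is a continuous path $f$, equal to $h_0$ on $[0,1]$ and to $e$ on $[2,\infty)$, with $\Delta(f(t),\lambda_0)>0$ for $t>0$. In case (i) it is constant for $t\ge1$, and in case (ii) it runs in the connected open set $\lambda_0\Omega$. Lemma \ref{l:prolong} with small $\e$ gives a curve $\gamma_0=h_0+t^{k+1}p$ of degree $>n$, whose leading coefficient is a positive multiple of $e$, such that $\Delta(\gamma_0(t),\lambda_0)>0$ for all $t>0$.

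For $(h,\lambda)\in\cK$ we put $\gamma:=h+t^{k+1}p$. There is $\eta>0$, independent of $(h,\lambda)$, such that $\Delta(\gamma(t),\lambda)>0$ for $0<t\le\eta$. For $t\ge\eta$ we have $\Delta(\gamma_0(t),\lambda_0)\ge c't^n$ with $c'>0$, while $|\gamma(t)-\gamma_0(t)|+|\lambda-\lambda_0|<c't^n$ if $(h,\lambda)$ is close to $(h_0,\lambda_0)$. Then $\gamma/\lambda$ is an escape curve with origin $h(0)/\lambda$, of the same degree as $\gamma_0$.
\end{proof}

\begin{corollary}\label{c:bounded}
If $\Omega$ is connected, every bounded subset of $\overline\Omega$ escapes towards every $e\in C$.
\end{corollary}

\begin{proof}
Let $U$ be the intersection of $\Omega$ with a large open ball. By the theorem of Paw\l ucki and Ple\'sniak on bounded open subanalytic sets \cite[\S6]{PP}, there are $n$, $k$ and $c>0$ such that each point of $\overline U$ is the origin of a polynomial curve $h$ of degree $\le n$ with $\dist(h(t),\bR^m\m U)\ge ct^k$ on $[0,1]$. The pairs $(h,1)$, for all curves $h$ with these properties, form a compact semialgebraic set. We cover it by finitely many of the neighbourhoods given by Lemma \ref{l:cusp}(ii).
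\end{proof}

\subsection{Changing the component at infinity}

\begin{definition}[cf. \cite{FU3}]\label{d:bridge}
Let $U$ be $\Omega$ or $C$. A \emph{bridge} of $U$ is an analytic arc germ $\alpha:(\bR,0)\to\bR^m$ such that $\alpha(s)\in U$ for $s\ne0$. Its \emph{centre} is $\alpha(0)$, and it \emph{joins} the connected components of $U$ which contain its two halves.
\end{definition}

By the subanalytic \L ojasiewicz inequality \cite[\S6]{BM1}, along a bridge one has $\mu(\alpha(s))\ge|s|^k$, respectively $\nu(\alpha(s))\ge|s|^k$, for some $k$ and all small $s$. We may thus replace $\alpha$ by a Taylor polynomial, without changing its centre or the components that it joins. The centre of a bridge of $C$ is allowed to be $0$. For instance, if $e$ and $-e$ are in $C$, then $s\mapsto se$ is a bridge.

\begin{proposition}\label{p:cross}
Let $\Omega$ be connected, and let $C_-$ and $C_+$ be components of $C$ joined by a bridge. If $A$ escapes towards the vectors of $C_-$, then it escapes towards the vectors of $C_+$.
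\end{proposition}

Far from the origin, $\Omega$ may contain no path from $C_-$ to $C_+$. The new curves will therefore move out along $C_-$, return to a fixed bounded part of $\Omega$, and leave along $C_+$.

\begin{proof}
\emph{Step 1.} We may assume that the bridge $\omega$ is polynomial, with $\omega([-1,0))\subset C_-$ and $\omega((0,1])\subset C_+$. Lemma \ref{l:prolong}, applied with $[a,b]=[-1,1]$ and the vector $\omega(1)$, allows us to assume moreover that the leading coefficient of $\omega$ is in $C_+$, and that $\nu(\omega(\sigma))\ge c_0\min(1,|\sigma|)^k$ for all $\sigma\ge-1$. If $|t|\ge\frac12$, $s\ge-\frac12$ and $st\ge0$, then $\sigma=s+\frac1{4t}$ satisfies $\sigma\ge-1$ and $|\sigma|\ge\frac1{4|t|}$. For such $s$ and $t$ we thus have, with a constant $c>0$,
\begin{equation}\label{eq:omega}
\nu\Big(\omega\big(s+\tfrac1{4t}\big)\Big)\ge c\,|t|^{-k}.
\end{equation}
Let $e:=\omega(-\frac12)\in C_-$, let $D$ be a degree bound with which $A$ escapes towards $e$, and let $\ell=\ell(D)$.

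\smallskip
\emph{Step 2.} We choose $R$ such that $R\,\nu(\omega(\frac1{4t}))>2$ for $\frac12\le|t|\le2$. Since $\Omega$ is connected, there is a continuous path $f:[-2,2]\to\Omega$ equal to $R\,\omega(\frac1{4t})$ for $|t|\ge\frac12$. Let $p$ be a polynomial curve with $|p-f|<1$ on $[-2,2]$ and $p([-\frac12,\frac12])\subset\Omega$. For even $K\ge\deg\omega$ the map
\[ \beta(t,s):=p(t)+t^K\omega\big(s+\tfrac1{4t}\big) \]
is polynomial. We claim that, for large $K$,
\begin{equation}\label{eq:beta}
\beta(t,0)\in\Omega\qquad\text{for all } t\in\bR .
\end{equation}
For $|t|\le\frac12$, the second term of $\beta(t,0)$ tends uniformly to $0$ as $K\to\infty$. For $\frac12\le|t|\le2$, the point $\beta(t,0)$ is at distance $<1$ from $(R+t^K)\,\omega(\frac1{4t})$, so $\nu(\beta(t,0))>1$. For $|t|\ge2$ we have $\nu(\beta(t,0))\ge c|t|^{K-k}-|p(t)|$, which is $>1$ throughout when $K$ is large. This proves the claim. We fix such a $K$, and then an integer $L$, with
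\[ K-k>\max(\deg p,\,D+1),\qquad L>\max\big(\ell,\,(D+1)K\big). \]

\smallskip
\emph{Step 3.} Let $\gamma$ be an escape curve with direction $e$ and degree $\le D$. For $T\ge1$ we define a polynomial curve in the variable $x$ by
\[ \gamma_T(x):=(1-x^L)\,\gamma(Tx)+x^L\beta(t,s),\qquad t:=T^{D+1}(x-1),\quad s:=\frac{x-1}2 . \]
Its origin is $\gamma(0)$. Its degree is $L+K+\deg\omega$, independently of $\gamma$ and $T$, and its leading coefficient is a positive multiple of that of $\omega$. By Lemma \ref{l:turn}(a), it is enough to show that $\gamma_T(x)\in\Omega$ for all $x>0$ when $T$ is large. The constants below may depend on $\gamma$, but not on $T$ or $x$.

Let $\kappa:=\nu(e)/2$. We choose $t_0>0$ such that every value of $\gamma$ on $[t_0,\infty)$ has the form $r(e+v)$ with $r>2/\kappa$ and $|v|\le\kappa$. We choose $x_0\in(0,\frac12]$ such that $|\omega(s)-e|\le\kappa/2$ for $0\le x\le x_0$. On this interval $|t|\ge T^{D+1}/2$, so for large $T$ we have
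\begin{equation}\label{eq:near}
|t^{-K}\beta(t,s)-e|\le\kappa\qquad\text{for } 0\le x\le x_0 .
\end{equation}
There are three ranges to consider.

(i). $0<x\le t_0/T$. Here
\[ |\gamma_T(x)-\gamma(Tx)|=O\big(x^LT^{(D+1)K}\big)=O\big((Tx)^\ell/T\big), \]
and \eqref{eq:start} gives $\gamma_T(x)\in\Omega$ for large $T$.

(ii). $t_0/T\le x\le x_0$. By the choice of $t_0$ and by \eqref{eq:near}, both terms of $\gamma_T(x)$ have the form $r(e+v)$ with $r\ge0$ and $|v|\le\kappa$. For the first one $r>1/\kappa$, because $1-x^L\ge\frac12$. Hence $\nu(\gamma_T(x))>1$.

(iii). $x\ge x_0$. We write $\gamma_T(x)=x^L(\beta(t,s)+w)$, where $w:=(x^{-L}-1)\gamma(Tx)$. Since $|x-1|=|t|/T^{D+1}$ and $x\le1+|t|$, we get
\[ |w|=O\big(|x-1|\,T^Dx^D\big)=O\big((1+|t|)^{D+1}/T\big). \]
By \eqref{eq:omega} and the choice of $K$, there is $t_1$ independent of $T$ such that $\nu(\beta(t,s)+w)>x_0^{-L}$ for $|t|\ge t_1$. For these values of $t$ we have $\nu(\gamma_T(x))>1$. For $|t|\le t_1$, we have $x\to1$, $s\to0$ and $w\to0$ uniformly as $T\to\infty$. Thus $\gamma_T(x)$ tends uniformly to $\beta(t,0)$, which by \eqref{eq:beta} stays in a compact subset of $\Omega$.
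\end{proof}

\subsection{A general sufficient condition}

We now remove the hypothesis that $\Omega$ is connected.

\begin{theorem}\label{t:general}
Let $\Omega\subset S\subset\bR^m$, and let $A_0,A_1,\dots,A_k$, $k\ge1$, be semialgebraic subsets of $S$. Suppose that:
\begin{enumerate}
\item[(i)] any two components of $\Omega$ are joined by a chain of bridges with centres in $S$;
\item[(ii)] $A_0$ is a bounded subset of $\overline\Omega$, and $A_j$ escapes towards some $e_j\in C$, for $1\le j\le k$;
\item[(iii)] the components of $C$ containing $e_1,\dots,e_k$ are joined by chains of bridges of $C$.
\end{enumerate}
Then there is a polynomial map $F$ with $A_0\cup\dots\cup A_k\subset F(\bR^N)\subset S$.
\end{theorem}

\begin{proof}
We use induction on the number of components of $\Omega$, for all $m$ simultaneously. If $\Omega$ is connected, then every $A_j$ escapes towards $e_1$, by Corollary \ref{c:bounded}, Lemma \ref{l:turn}(a) and Proposition \ref{p:cross}. So does their union, and Lemma \ref{l:turn}(b) applies.

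Otherwise we choose a spanning tree of the graph formed by the components of $\Omega$ and the bridges in (i). Let $\Omega_-$ be a leaf, and let $\Omega_+:=\Omega\m\Omega_-$. The bridge $\alpha$ of the tree at this leaf may be taken polynomial, with $\alpha(\tau)\in\Omega_\pm$ for small $\pm\tau>0$. We fix an even integer $q>\deg\alpha$ such that $\tau^q=o(\mu(\alpha(\tau)))$ as $\tau\to0$, and we define
\[ \Pi:\bR^m\times\bR\to\bR^m,\qquad \Pi(z,\tau):=\alpha(\tau)+\tau^qz, \qquad S':=\Pi^{-1}(S), \]
\[ \Omega':=\{\tau<0,\ \Pi\in\Omega_-\}\cup\{\tau=0\}\cup\{\tau>0,\ \Pi\in\Omega_+\}\subset S'. \]
By the choice of $q$, near any point of $\{\tau=0\}$ and for $\tau\ne0$, the point $\Pi(z,\tau)$ lies in the same component of $\Omega$ as $\alpha(\tau)$. So $\Omega'$ is open. Its parts in $\{\pm\tau>0\}$ are homeomorphic to $\Omega_\pm\times\bR$, and the hyperplane $\{\tau=0\}$ attaches exactly two of their components. Thus $\Omega'$ has one component less than $\Omega$. Let us check the hypotheses for $\Omega'\subset S'$.

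The affine maps $\iota_\pm(y):=(y-\alpha(\pm1),\pm1)$ are sections of $\Pi$. Lifting the remaining bridges of the tree by $\iota_+$, we get (i).

The cone $C$ is the disjoint union of the open cones $C(\Omega_+)$ and $C(\Omega_-)$. For $|\tau|\ge1$ we have
\begin{equation}\label{eq:Pi}
\Pi(z,\tau)=\tau^q\big(z+O(1)\big),
\end{equation}
hence $C(\Omega')$ contains $C(\Omega_\pm)\times\{\pm\tau>0\}$. Every bridge $\omega$ of $C$ therefore lifts to a bridge $(\omega,\theta)$ of $C(\Omega')$, where $\theta(s)$ is the one among $\pm s,\pm s^2$ which has the required signs. We put $e_j':=(e_j,\pm1)$ and $A_j':=\iota_\pm(A_j)$ if $e_j\in C(\Omega_\pm)$. Then (iii) holds for the vectors $e'_j$.

The set $A_0':=\iota_+(A_0\cap\overline{\Omega_+})\cup\iota_-(A_0\cap\overline{\Omega_-})$ is a bounded subset of $\overline{\Omega'}$. An escape curve $\gamma$ of degree $\le D$ with direction $e_j\in C(\Omega_\pm)$ runs in $\Omega_\pm$. For $L>\max(D,\ell(D))$, let $\gamma':=\iota_\pm\circ\gamma+\e t^Le_j'$. By \eqref{eq:turn} and \eqref{eq:Pi}, we have $\nu(\Pi(\gamma'(t)))>1$ for $t\ge t_0$, with $t_0$ independent of $\e$. On $[0,t_0]$ we have $\Pi\circ\gamma'=\gamma+O(\e t^L)$. By \eqref{eq:start}, for small $\e$ the curve $\Pi\circ\gamma'$ stays in $\Omega$ for $t>0$, and in the same component as $\gamma$. So $\gamma'$ is an escape curve of $\Omega'$, of degree $L$, and (ii) holds.

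The induction hypothesis gives a polynomial map $F'$ whose image contains all the $A_j'$ and lies in $S'$. We take $F:=\Pi\circ F'$.
\end{proof}

\begin{corollary}\label{c:suff}
Let $S\subset\bR^m$ be a semialgebraic set, connected by analytic paths, with interior $\Omega\ne\emptyset$. Then $S\subset\overline\Omega$. Suppose moreover that $S_\infty$ is non-empty and connected by analytic paths, and that
\begin{equation}\label{eq:escape}
\text{outside some ball, $S$ is covered by finitely many escaping sets.}
\end{equation}
Then $S$ is a polynomial image of $\bR^{m+1}$.
\end{corollary}

\begin{proof}
Let $P\ne0$ be a polynomial vanishing on $\overline S\m\Omega$. An analytic path in $S$ with one end in $\Omega\m\{P=0\}$ lies in $\Omega$ except at finitely many times. This shows that $S\subset\overline\Omega$, and that (i) of Theorem \ref{t:general} holds. The origins of all escape curves with given direction and degree bound form a semialgebraic set. Hence \eqref{eq:escape} gives a decomposition $S=A_0\cup\dots\cup A_k$ as in (ii), with $k\ge1$ since $S$ is unbounded.

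Let us prove (iii). Let $P_\infty$ be the leading form of $P$. If $e\neq0$ and $P_\infty(e)\ne0$, a small truncated cone around $e$ misses $\{P=0\}$, so it is either contained in $\Omega$ or disjoint from $\overline S$. Therefore membership in $C$ is locally constant among these vectors, and such an $e$ represents a point of $S_\infty$ if and only if $e\in C$ or $-e\in C$.

Given two components of $C$, we pick unit vectors $e,e'$ in them at which $P_\infty\ne0$. An analytic path in $S_\infty$ from $[0:e]$ to $[0:e']$ lifts to an analytic path $\omega$ in the unit sphere. The function $P_\infty\circ\omega$ has finitely many zeros, and on each complementary interval $\omega$ or $-\omega$ runs in $C$. At a zero $s_0$, one of the arcs $\pm\omega(s)$, $\pm(s-s_0)\omega(s)$ is a bridge between the components chosen on the two sides. We obtain a chain from the component of $e$ or $-e$ to that of $e'$ or $-e'$, and we complete it if necessary by the bridges $se$ and $se'$.

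Theorem \ref{t:general} and Proposition \ref{p:source} now give the conclusion.
\end{proof}

\section{Tame sets and the characterisation of polynomial images}\label{s:tame}

\subsection{The Milnor set at infinity}

Let $Z\subset\bP^m$ be the zero set of a non-zero real form. By a \emph{resolution} of $Z$ we mean a birational regular map $\pi:X\to\bP^m$, with $X$ a nonsingular real projective variety, which is an isomorphism over $\bP^m\m Z$, and such that $E:=\pi^{-1}(Z)$ is given near each point by $u_1\cdots u_j=0$ in suitable Nash coordinates. Resolutions exist by \cite{Hi}. We stratify $X$ by the number $j\ge0$ of branches of $E$.

Near $\widetilde H:=\pi^{-1}(H_\infty)$ we may write locally
\[ \pi=[\lambda:g],\qquad |g|=1, \]
where the Nash map $(\lambda,g)$ is determined up to sign. Then $\widetilde H=\{\lambda=0\}$, and the other levels of $|\lambda|$ are the inverse images of the large spheres of $\bR^m$. The \emph{Milnor set} $M(\pi)$ is the set of points at which the restriction of $\lambda$ to the stratum is not a submersion.

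\begin{definition}\label{d:tame}
A semialgebraic set $S\subset\bR^m$ with interior $\Omega$ is \emph{tame at infinity} if, outside some ball, $\partial\Omega$ is contained in a set $Z$ as above which has a resolution $\pi$ with
\[ M(\pi)\cap\widetilde H=\emptyset . \]
\end{definition}

This resembles the tameness condition of \cite{JT}, with $\widetilde H$ in the role of the central fibre. Here transversality is required on that fibre too.

\begin{proposition}\label{p:generic}
A semialgebraic set $S$ is tame at infinity in each of the following cases:
\begin{enumerate}
\item[(a)] $S=\Sigma\m H_\infty$, where $\Sigma\subset\bP^m$ is a fixed semialgebraic set and $H_\infty$ is a general hyperplane;
\item[(b)] $S$ is defined by sign conditions on polynomials $P_1,\dots,P_k$ such that, at each point of $\bR^m\m\{0\}$, those of their leading forms which vanish have independent gradients (as is the case for general coefficients);
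\item[(c)] outside some ball, $S$ coincides with a cone with vertex $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). We fix a resolution $\pi$ of a set $Z$ containing the boundary of $\Sigma$. By Sard's theorem, a general hyperplane is transversal to the restriction of $\pi$ to each stratum.

(b). At every real point of $H_\infty$, the projective hypersurfaces of the $P_i$ have simple normal crossings together with $H_\infty$. It is enough to resolve their union without modifying its simple normal crossings locus, which is possible by \cite{BM2}.

(c). The boundary of the cone lies in the zero set of a non-constant form in $x_1,\dots,x_m$. Let $X_0\to\bP^{m-1}$ be a resolution of the zero set of this form. The blow-up of $\bP^m$ at $0\in\bR^m$ is a $\bP^1$-bundle over $\bP^{m-1}$, and we let $X$ be its pull-back to $X_0$. Near $\widetilde H$ the strata are unions of fibres, and $\lambda$ is a local coordinate on each fibre.
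\end{proof}

\subsection{The criterion}

\begin{theorem}\label{t:main}
Let $S\subset\bR^m$ be a semialgebraic set which has non-empty interior and is tame at infinity. The following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is a polynomial image of some $\bR^n$;
\item[(b)] $S$ is a polynomial image of $\bR^{m+1}$;
\item[(c)] $S$ is connected by analytic paths, and $S_\infty$ is non-empty and connected by analytic paths.
\end{enumerate}
\end{theorem}

\begin{proof}
Under each of these conditions $S$ is connected by analytic paths, so $S\subset\overline\Omega$ by Corollary \ref{c:suff}, where $\Omega$ is the interior of $S$. Let $Z$ and $\pi$ be as in Definition \ref{d:tame}, and let $\widetilde\Omega:=\pi^{-1}(\Omega\m Z)$.

By tameness, every point of $\widetilde H$ is the centre of a cubical Nash chart with coordinates $(u,\lambda)=(u_1,\dots,u_{m-1},\lambda)$ in which $E=\{u_1\cdots u_j=0\}$. For $\lambda\ne0$ we have $\pi(u,\lambda)=g(u,\lambda)/\lambda\in\bR^m$. If the chart is small, the image of each of its $2^m$ open orthants is connected and misses $\partial\Omega$. So each open orthant is either disjoint from $\widetilde\Omega$ or contained in it, and in the second case we call it \emph{inner}. Within the chart, the closure of $\widetilde\Omega$ is the union of the closures of the inner orthants.

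When dealing with an inner orthant, we change the signs of the $u_i$ and of $(\lambda,g)$ so that it becomes $\{u>0,\ \lambda>0\}$, where $u>0$ means that all $u_i>0$. We then have
\begin{equation}\label{eq:inner}
\Delta(g(u,\lambda),\lambda)>0\qquad\text{for } u>0,\ \lambda\ge0 .
\end{equation}
This is clear for $\lambda>0$. For $\lambda=0$ the point $[0:g(u,0)]$ is not in $Z$. A small truncated cone around $g(u,0)$ thus misses $\partial\Omega$, and it meets $\Omega$. Hence $g(u,0)\in C$.

\medskip
\noindent
(c) $\Rightarrow$ (b). By Corollary \ref{c:suff} we only have to verify \eqref{eq:escape}. We consider an inner orthant, and we write $\mathbf 1=(1,\dots,1)$. By \eqref{eq:inner} and the \L ojasiewicz inequality,
\[ \Delta\big(g(u+t\mathbf 1,\lambda),\lambda\big)\ge ct^k\qquad\text{for } (u,\lambda,t)\in[0,\e]^{m+1}. \]
As in \cite{PP}, we replace $g(u+t\mathbf 1,\lambda)$ by its Taylor polynomial $h_{u,\lambda}(t)$ of order $k$ at $t=0$. The remainder is uniformly $O(t^{k+1})$, so $\Delta(h_{u,\lambda}(t),\lambda)>0$ for $0<t\le\eta$, with $\eta$ independent of $(u,\lambda)\in[0,\e]^m$. After rescaling $t$, Lemma \ref{l:cusp}(i) applies to the pairs $(h_{u,\lambda},\lambda)$, at $(u,\lambda)=0$. It shows that the points $\pi(u,\lambda)=h_{u,\lambda}(0)/\lambda$, for small $u\ge0$ and small $\lambda>0$, form an escaping set.

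Since $X$ is compact, finitely many such sets cover $\pi(\overline{\widetilde\Omega})\cap\bR^m=\overline\Omega$ outside a large ball. This proves \eqref{eq:escape}.

\medskip
\noindent
(b) $\Rightarrow$ (a) is trivial.

\medskip
\noindent
(a) $\Rightarrow$ (c). We have to show that the non-empty set $S_\infty$ is connected by analytic paths. We have $S_\infty=\pi(Y)$, where $Y:=\overline{\widetilde\Omega}\cap\widetilde H$. In each of our charts, $Y$ is a union of closed orthants of $\{\lambda=0\}$.

Let us first prove that $Y$ is connected. Let $X\subset\bP^s$. There is a non-zero polynomial map $Q:\bR^m\to\bR^{s+1}$ such that $\pi^{-1}(y)=[Q(y)]$ whenever $y\notin Z$ and $Q(y)\ne0$. Multiplying it by a polynomial, we may assume that $Q$ is non-constant and vanishes on $Z\cap\bR^m$. The set $Q(S)$ is a polynomial image with more than one point. By the theorem (B) of Fernando and Ueno, the closed set $Q(S)_\infty\subset\bP^s$ is connected. We claim that it is equal to $Y$.

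If $y_i\in S$ and $Q(y_i)\to\infty$, then $y_i\to\infty$ and $y_i\notin Z$ for large $i$. Hence $y_i\in\Omega$, and the limit points of $[Q(y_i)]$ belong to $Y$. Conversely, consider a point $(u,0)$ with $u>0$ on an inner orthant, such that the leading form of $Q$ does not vanish at $e:=g(u,0)$. These points are dense in $Y$, because $\pi$ is an isomorphism outside $E$. By \eqref{eq:inner} we have $re\in S$ for large $r$. Moreover $Q(re)\to\infty$, and $[Q(re)]=\pi^{-1}(re)$ tends to $(u,0)$. The claim follows.

Now let $Y^\circ$ be the interior of $Y\m E$ in $\widetilde H$. It has finitely many connected components, and their closures cover $Y$. A component adherent to a point $x$ contains an open orthant of $\{\lambda=0\}$ in the chart centred at $x$. Any two such orthants, equal or not, contain the two halves of an analytic arc through $x$, each coordinate of which is $\pm t$ or $\pm t^2$.

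Since $Y$ is connected, any two points of $Y$ are thus joined by a continuous path which is analytic near a finite set of times $J\supset\{0,1\}$, and runs in $Y^\circ$ outside $J$. We map this path to $S_\infty$ by $\pi$, and lift it to a path $f:[0,1]\to\bR^m\m\{0\}$ in the unit sphere. Outside $J$, the path $f$ runs in the open cone $U\subset\bR^m\m\{0\}$ over $\pi(Y^\circ)$. For some $k$ and $c>0$ we have
\[ \dist(f(t),\bR^m\m U)\ge c\,|\Theta(t)|,\qquad \Theta(t):=\prod_{t_i\in J}(t-t_i)^k . \]
We finish by the smoothing argument of \cite{Fe2}. Hermite interpolation gives a polynomial curve $h$ such that $(f-h)/\Theta$ is continuous. Let $p$ be a polynomial curve at distance $<c$ from this quotient on $[0,1]$. Then $h+\Theta p$ agrees with $f$ on $J$ and runs in $U$ elsewhere. It defines an analytic path in $S_\infty$ with the prescribed ends.
\end{proof}

\subsection{Consequences and examples}

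\begin{corollary}\label{c:hyper}
Let $P$ be a non-constant polynomial on $\bR^m$ whose leading form $P_\infty$ has no real critical zero outside the origin. Then $\{P>0\}$ is a polynomial image if and only if it is connected and one of the following holds: $\deg P$ is odd, or $\deg P$ is even and $\{P_\infty\ge0\}\subset\bP^{m-1}$ is non-empty and connected.
\end{corollary}

\begin{proof}
The set is tame by Proposition \ref{p:generic}(b). Its set of points at infinity is $\bP^{m-1}$ if $\deg P$ is odd, and the manifold with boundary $\{P_\infty\ge0\}$ otherwise. For these sets, as for open sets, connectedness implies connectedness by analytic paths, by the last step of the preceding proof.
\end{proof}

In the plane, (A) and (B) are sufficient under a hypothesis which does not involve any resolution.

\begin{corollary}\label{c:plane}
Let $S\subset\bR^2$ be semialgebraic with interior $\Omega\ne\emptyset$. Suppose that, for large $R$, every component of $\Omega\cap\{|y|>R\}$ contains an open angle. Then $S$ is a polynomial image if and only if it satisfies {\rm (A)} and {\rm (B)}.
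\end{corollary}

\begin{proof}
A closed connected subset of $\bP^1$ is connected by analytic paths. By Corollary \ref{c:suff} and compactness, it is enough to verify \eqref{eq:escape} in a truncated cone around each unit vector, which we may take to be $(1,0)$. For small $\e$ and large $R$, the part of $\partial\Omega$ in $\{y_1>R,\ |y_2|<2\e y_1\}$ is a finite union of disjoint graphs, with slopes less than $\e$ in absolute value and tending to $0$. By hypothesis, no region between two consecutive graphs is contained in $\Omega$. So every point of $\overline\Omega$ with $y_1>R$ and $|y_2|<\e y_1$ is the origin of an escape curve of degree $1$, with direction $(1,\e)$ or $(1,-\e)$.
\end{proof}

\begin{example}\label{ex:obstruction}
For $m\ge3$, condition (c) is stronger than (A) and (B), even for tame sets. Let $B:=\{(x,y)\in\bR^2\mid |x|/2\le y\le2|x|,\ y\le1\}$. This union of two triangles is connected. As in \cite[Example 7.12]{Fe2}, it is not connected by analytic paths, since the two halves of an analytic arc through the common vertex have equal or opposite tangent half-lines. Let $S\subset\bR^3$ be the union of the closed unit ball and of the cone over $B\times\{1\}$.

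Being the closure of a connected open semialgebraic set, $S$ satisfies (A), see \cite{Fe2}. It satisfies (B) because $S_\infty\cong B$, and every non-constant polynomial is unbounded on it. Nevertheless $S$ is not a polynomial image, by Proposition \ref{p:generic}(c) and Theorem \ref{t:main}.
\end{example}

\begin{example}\label{ex:sharp}
For $m\ge2$, the set $S=\{y_1^{2m}+\dots+y_m^{2m}>1\}$ is a polynomial image of $\bR^{m+1}$ by Theorem \ref{t:main}. The argument of \cite{FG1, FG2} shows that it is not a polynomial image of $\bR^m$. Indeed, the complexified map would be dominant, and non-proper over every point of $\partial S$. By Jelonek's theorem \cite{Je}, the non-properness set of a dominant polynomial map $\bC^m\to\bC^m$ is empty or a uniruled hypersurface. Here it would contain the Fermat hypersurface of degree $2m>m$, which is not uniruled.
\end{example}

\begin{example}\label{ex:davenport}
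Without tameness there are obstructions of a different nature. The set $S=\{x\ge1,\ y\ge0,\ (y^2-x^3)^2\le x\}$ satisfies (c), since it is the closure of a connected open semialgebraic set and $S_\infty$ is a point. A non-constant polynomial curve $(f,g):\bR\to S$ has $f$ non-constant and $2\deg(g^2-f^3)\le\deg f$. Davenport's inequality \cite{Da} says that $\deg(g^2-f^3)\ge\frac12\deg f+1$ unless $g^2=f^3$. All such curves therefore lie in $\{y^2=x^3\}$, and $S$ is not a polynomial image.
\end{example}

\end{document}
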